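\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Kgp}{\mathcal K_{\gamma,p}}
\newcommand{\bk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
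\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Robust non-uniqueness and rigidity of constant flux solutions\\ for the Smoluchowski coagulation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferreira, Lukkarinen, Nota and Vel\'azquez found one-parameter families of homogeneous kernels for which the Smoluchowski equation has a log-periodic constant flux solution besides the power law. We prove that, in the whole range of exponents where constant flux solutions exist, there are open sets of kernels each of which has a continuum of such solutions, distinct modulo scaling. Their oscillations need not be almost periodic, and their amplitudes can follow arbitrary slowly varying curves. Every kernel can be moved into such an open set by changing it on an arbitrarily short interval of size ratios. In the opposite direction, the power law is the only constant flux solution for the Brownian kernel and for $x^\alpha y^\beta+x^\beta y^\alpha$ with $|\alpha-\beta|<1$. The first result comes from a bifurcation with prescribed amplitude equations, the second from a maximum principle.
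\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

Let $f(x,t)$ be the density of clusters of volume $x>0$, and let clusters merge at a symmetric rate $K(x,y)$. Smoluchowski's equation
\[
\partial_tf(x,t)=\frac12\int_0^xK(x-y,y)f(x-y,t)f(y,t)\,dy-\int_0^\infty K(x,y)f(x,t)f(y,t)\,dy
\]
is formally the conservation law $\partial_t(xf)+\partial_xJ(x;f)=0$, with the flux
\begin{equation}\label{flux}
J(x;f)=\iint_{\{y\le x<y+y'\}}K(y,y')\,y\,f(dy)\,f(dy').
\end{equation}
This expression makes sense for every nonnegative Radon measure $f$ on $(0,\infty)$. A \emph{constant flux solution} is a solution of
\begin{equation}\label{cf}
J(x;f)=J_0>0\qquad\text{for all }x>0 .
\end{equation}
Such solutions describe the large clusters in a stationary system fed by a source of small ones \cite{FLNV1}.

We work in the class $\Kgp$ introduced in \cite{FLNV}. It consists of the kernels
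\[
K(x,y)=(x+y)^\gamma\,\Phi\Big(\frac{x}{x+y}\Big),
\]
where $\Phi$ is continuous and positive on $(0,1)$, $\Phi(s)=\Phi(1-s)$, and $s^p\Phi(s)$ has a finite positive limit as $s\to0^+$. By \cite{FLNV3}, equation \eqref{cf} is solvable exactly when
\begin{equation}\label{range}
\gamma+2p<1 .
\end{equation}
One solution is then the power law
\begin{equation}\label{power}
f(x)=C_0\,x^{-\frac{3+\gamma}2},
\end{equation}
with $C_0$ determined by $K$ and $J_0$. It is the Kolmogorov--Zakharov spectrum of the model \cite{CRZ}.

Ferreira, Lukkarinen, Nota and Vel\'azquez \cite[Theorem 1.1]{FLNV} discovered that there can be other solutions. For $0\le\gamma+2p<1$ they constructed a continuous curve of kernels in $\Kgp$ along which, apart from the bifurcation point, \eqref{cf} has a second solution. That solution is \eqref{power} multiplied by a nonconstant periodic function of $\log x$, with the same period along the curve. Oscillations in the size variable also occur in time-dependent problems; see \cite{HNV,LNV}.

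To our knowledge, \cite{FLNV} is still the strongest non-uniqueness result for \eqref{cf} in this class. It leaves open whether non-uniqueness survives a general perturbation of the kernel, how many solutions one kernel can have, and whether they must be log-periodic. It also leaves open what happens for the kernels used in applications. The only uniqueness results that we know concern the constant kernel, which is explicitly solvable \cite{Dub,FV}, and the equivalent kernels $(xy)^{\gamma/2}$. The lack of uniqueness is named in \cite{FV} as an obstacle to describing the long-time behaviour. This paper addresses these four questions.

\subsection{Main results of the paper}

We give $\Kgp$ the metric
\begin{equation}\label{metric}
\operatorname{dist}(K_1,K_2)=\sup_{0<s\le1/2}s^p|\Phi_1(s)-\Phi_2(s)| .
\end{equation}
In \cite{FLNV} the supremum is taken over $0<s<1$, so our open sets are also open in the sense of that paper.

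The \emph{profile} of a density $f$ is the function $H$ defined by $f(x)=x^{-(3+\gamma)/2}H(\log x)$. The scaling $f\mapsto\lambda^{(3+\gamma)/2}f(\lambda\,\cdot)$ preserves \eqref{cf} and translates the profile. Two solutions are \emph{equivalent} if they are related by this scaling.

\begin{theorem}\label{main}
Let $\gamma+2p<1$, $K_*\in\Kgp$, $1<\theta_1<\theta_2<\infty$, $n\ge1$ and $0<\eta\le\frac1{10}$. There are a kernel $K_1\in\Kgp$ and an open neighbourhood $\mathcal U$ of $K_1$ in $\Kgp$ with the following properties. The difference $K_1-K_*$ is smooth and vanishes unless $\theta_1<\max\{x/y,y/x\}<\theta_2$. For every $K\in\mathcal U$ and $J_0>0$, equation \eqref{cf} has the following positive $C^1$ solutions.
\begin{itemize}
\item[(a)] There are $n$ pairwise inequivalent solutions with nonconstant periodic profiles.
\item[(b)] There is a continuum of pairwise inequivalent solutions whose profiles are not almost periodic.
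\item[(c)] For every $1$-Lipschitz curve $y:\R\to[1,2]^n$ there is a solution with profile
\[
H(X)=c\sqrt{J_0}\,\Big[1+2\ep\sum_{j=1}^{n+3}r_j(\delta X)\cos\big(k_jX+\phi_j(\delta X)\big)+E(X)\Big]
\]
and a Lipschitz map $\tau:\R\to\R$ with $|\tau'-1|\le\eta$ such that
\[
|r_j(t)-y_j(\tau(t))|\le\eta\qquad\text{for all }t\in\R,\ 1\le j\le n .
\]
Here $|E|\le\eta\ep$, and for all $j$ the functions $r_j,\phi_j$ are Lipschitz, with $\frac12\le r_j\le\frac52$ and $\delta(|r_j'|+|\phi_j'|)\le\eta$. The positive numbers $c,\ep,\delta,k_1,\dots,k_{n+3}$ do not depend on $K$, $J_0$ or $y$. The $k_j$ are rationally independent, and $0,k_1,\dots,k_{n+3}$ are at mutual distance at least $1$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (a) with $n=1$ already replaces the curve of kernels in \cite{FLNV} by an open set, on which the period is allowed to vary. The range \eqref{range} is optimal. It includes the classes with $\gamma+2p<0$, which differ from those treated in \cite{FLNV} because $K$ determines $p$. Our solutions, like those of \cite{FLNV}, have small amplitude. We do not claim that $K_1$ is close to $K_*$ in the metric \eqref{metric}.
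\end{remark}

The second result shows that none of this happens for the classical kernels.

\begin{theorem}\label{unique}
Let $\gamma\in\R$, $0<q<\frac12$, and let $\mu\neq0$ be a finite, nonnegative, even measure on $[-q,q]$. Put
\begin{equation}\label{mix}
K(x,y)=(xy)^{\gamma/2}\int(x/y)^a\,\mu(da).
\end{equation}
Let $f,f_1,f_2$ be nonnegative Radon measures on $(0,\infty)$ with bounded flux.
\begin{itemize}
\item[(a)] If $J(\cdot\,;f_1)=J(\cdot\,;f_2)$ almost everywhere, then $f_1=f_2$. In particular, \eqref{power} is the only measure which solves \eqref{cf}.
\item[(b)] If $J(x;f)\to J_0>0$ as $x\to\infty$, then the measures $f_R(A)=R^{(1+\gamma)/2}f(RA)$ converge vaguely to \eqref{power} as $R\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
The class \eqref{mix} contains $x^\alpha y^\beta+x^\beta y^\alpha$ for $|\alpha-\beta|<1$. With $\gamma=0$ and $\mu=2\delta_0+\delta_{1/3}+\delta_{-1/3}$ it contains the Brownian kernel $(x^{1/3}+y^{1/3})(x^{-1/3}+y^{-1/3})$. For a source $S$ with compact support in $[1,\infty)$, the stationary injection solutions of \cite{FLNV1} have the flux $J(x;f)=\int_{(0,x]}y\,S(dy)$. For the kernels \eqref{mix} they are therefore unique, and their tail is the power law in the sense of (b). This covers the discrete equation as well.
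\end{remark}

The logarithmic variables, the linearized symbol, and the idea of creating zeros of that symbol by adding bumps to the kernel come from \cite{FLNV}. The new ingredient of Theorem \ref{main} is a positive kernel for which any number of modes are neutral to any given nonlinear order. Small changes of this kernel then produce arbitrary equations for the amplitudes. Realizing vector fields near an equilibrium is a known route to complicated dynamics in parabolic and delay equations \cite{FM,Pol}. Center manifolds for nonlocal equations are constructed in \cite{FS}, and the persistence of hyperbolic orbits under functional perturbations is studied in \cite{GLY}. We prove the reduction and the persistence directly, in the forms that we need.

The transform used for Theorem \ref{unique} is classical in coagulation theory \cite{Hay,MP}; the new ingredient is Lemma \ref{maxprin}. The auxiliary function in its proof was suggested by the Wiener--Hopf factorization of L\'evy processes \cite{Vig}, although no result of that theory is used.

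\subsection{Structure of the paper and notation}

Section \ref{sec:proof} proves Theorem \ref{main}, assuming two statements on the choice of kernels which are proved in Section \ref{sec:kernel}. Section \ref{sec:unique} proves Theorem \ref{unique} and can be read on its own.

We use the maximum norm on $\R^N$ and $\C^N$, but $|a|=\sum_j|a_j|$ for multi-indices $a\in\Z^N$. The standard basis is $e_1,\dots,e_N$, and ``c.c.'' denotes the complex conjugate of the preceding term. Almost periodicity is meant in the sense of Bohr. We write $D=-i\partial_X$. If $\mathsf a$ is smooth and all its derivatives have polynomial growth, the multiplier $\mathsf a(D)$ acts on tempered distributions. The \emph{spectrum} of a function is the support of its Fourier transform.

Fix an even real $\varphi_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Put $\varphi=\varphi_0-\varphi_0(2\,\cdot)$, $\varphi_\nu=\varphi(2^{-\nu}\cdot)$ for $\nu\ge1$, and $\Delta_\nu=\varphi_\nu(D)$ for $\nu\geq 0$. Let $\cX$ be the H\"older space $C^{1,1/2}_b(\R)$. It is an algebra, and
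\[
\|H\|_{\cX}=\sup_{\nu\ge0}2^{3\nu/2}\|\Delta_\nu H\|_\infty
\]
is an equivalent norm on it \cite[Chapter 2]{BCD}. Its closed balls are compact for locally uniform convergence.

\section{Proof of the non-uniqueness result}\label{sec:proof}

\subsection{Reformulation in logarithmic variables}

Set $q=\frac\gamma2+p<\frac12$ and $\sigma=q+\frac12<1$. Write $K(x,y)=(xy)^{\gamma/2}W(\log(y/x))$, that is,
\[
W(z)=\Big(2\cosh\frac z2\Big)^\gamma\,\Phi\Big(\frac1{1+e^z}\Big).
\]
This identifies $\Kgp$ with the set $\cW$ of even, continuous, positive functions $W$ for which $e^{-q|z|}W(z)$ has a finite positive limit at infinity. The metric \eqref{metric} is equivalent to the one given by the norm
\[
\|W\|=\sup_{z\in\R}e^{-q|z|}|W(z)| .
\]
Let $W_*$ correspond to $K_*$. Put $I=(\log\theta_1,\log\theta_2)$, and let $\cV$ be the space of real even functions in $C_c^\infty(I\cup(-I))$.

Let $\omega(z)=\log(1+e^z)$. Substituting $y=e^{X-t}$ and $y'=ye^z$ in \eqref{flux} gives $J(e^X;f)=B_W(H,H)(X)$, where
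\begin{equation}\label{B}
B_W(H_1,H_2)(X)=\int_\R e^{-z/2}W(z)\int_0^{\omega(z)}H_1(X-t)H_2(X-t+z)\,dt\,dz .
\end{equation}
We use this definition whenever $\|W\|<\infty$. Since $\omega(z)\le\min\{e^z,1+|z|\}$,
\begin{equation}\label{moment}
\int_\R e^{-z/2+q|z|}\,\omega(z)\,e^{c|z|}\,dz<\infty\qquad\text{for }c<\tfrac12-q .
\end{equation}

The operator $B_W$ is smoothing, by an amount which depends on $\sigma$. Define
\[
\ell(k)=\begin{cases}(1+ik)^\sigma,&\sigma>0,\\ 1+\log(1+ik),&\sigma=0,\\ 1,&\sigma<0,\end{cases}
\qquad\qquad \ell_\nu=|\ell(2^\nu)|\ge1 .
\]
Then
\begin{equation}\label{ellint}
\int_\R e^{-z/2+q|z|}\min\{1,2^\nu\omega(z)\}\,dz\le C+\int_0^1t^{-1-\sigma}\min\{1,2^\nu t\}\,dt\le C\ell_\nu .
\end{equation}
Let $\cY\subset C_b(\R)$ be the space with norm
$\|G\|_{\cY}=\sup_{\nu\ge0}2^{5\nu/2}\ell_\nu^{-1}\|\Delta_\nu G\|_\infty$.

\begin{lemma}\label{bilinear}
We have $\|B_W(H_1,H_2)\|_{\cY}\le C\|W\|\,\|H_1\|_{\cX}\|H_2\|_{\cX}$.
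\end{lemma}

\begin{proof}
The inner integral in \eqref{B} is $\one_{[0,\omega(z)]}*G_z$, where $G_z=H_1H_2(\cdot+z)$ satisfies $\|G_z\|_{\cX}\le C\|H_1\|_{\cX}\|H_2\|_{\cX}$. For $\nu\ge1$, Bernstein's inequality shows that $\Delta_\nu G_z$ has a primitive bounded by $C2^{-\nu}\|\Delta_\nu G_z\|_\infty$. Hence
\[
\|\Delta_\nu(\one_{[0,\omega]}*G_z)\|_\infty\le C2^{-5\nu/2}\min\{1,2^\nu\omega\}\,\|G_z\|_{\cX},
\]
and we apply \eqref{ellint}. For $\nu=0$ we use \eqref{moment}.
\end{proof}

\subsection{Linearized problem and the critical kernel}

The symbol of the symmetrized form $B_W(H_1,H_2)+B_W(H_2,H_1)$ is
\begin{equation}\label{Psi}
\Psi_W(\xi,\zeta)=\int_\R e^{-z/2}W(z)\,(e^{i\xi z}+e^{i\zeta z})\int_0^{\omega(z)}e^{-i(\xi+\zeta)t}\,dt\,dz .
\end{equation}
For real $W$ it satisfies
\begin{equation}\label{sym}
\Psi(\xi,\zeta)=\Psi(\zeta,\xi)=\overline{\Psi(-\xi,-\zeta)} .
\end{equation}
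If $H_1=\alpha_1e^{i\xi X}$ and $H_2=\alpha_2e^{i\zeta X}$ with $\alpha_1,\alpha_2$ bounded and Lipschitz, then \eqref{B} and \eqref{moment} give
\begin{multline}\label{freeze}
\|B_W(H_1,H_2)+B_W(H_2,H_1)-\Psi_W(\xi,\zeta)H_1H_2\|_\infty\\
\le C\|W\|\big(\|\alpha_1\|_\infty\|\alpha_2'\|_\infty+\|\alpha_1'\|_\infty\|\alpha_2\|_\infty\big).
\end{multline}

Put $\Psi_W(k)=\Psi_W(k,0)$. The linearization at the constant profile is
\[
\cL_WU=B_W(1,U)+B_W(U,1)=\Psi_W(D)U .
\]
By \eqref{moment}, $\Psi_W(k)$ is real analytic, and it is bounded on $\R$ together with each of its derivatives. For $W\in\cW$ we have $\Psi_W(0)>0$. The next lemma requires no smoothness of $W$.

\begin{lemma}\label{linear}
Let $W\in\cW$. Then $\liminf_{|k|\to\infty}|k\Psi_W(k)|>0$. If $\mathsf m\in C^\infty(\R)$ equals $1/\Psi_W$ for large $|k|$, then $\mathsf m(D)$ is bounded from $\cY$ to $\cX$.
\end{lemma}

\begin{proof}
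Let $\|\mathsf a\|_{\cM}$ be the total variation of the measure whose Fourier transform is $\mathsf a$. This norm is submultiplicative and invariant under dilations. It dominates both $\sup|\mathsf a|$ and the norm of $\mathsf a(D)$ on $L^\infty$. Choose $\tilde\varphi\in C_c^\infty(\R\setminus\{0\})$ equal to $1$ on the support of $\varphi$, and put $\tilde\varphi_\nu=\tilde\varphi(2^{-\nu}\cdot)$. We claim that, for some $c>0$,
\begin{equation}\label{claim}
\|\tilde\varphi_\nu\,(ik\Psi_W-c\,\ell)\|_{\cM}=o(\ell_\nu)\qquad\text{as }\nu\to\infty .
\end{equation}
To see this write $ik\Psi_W=T^0_W+T^1_W$, where
\[
T^j_W(k)=\int_\R e^{-z/2}W(z)\,e^{ijkz}\big(1-e^{-ik\omega(z)}\big)\,dz,\qquad j=0,1 .
\]

Suppose first that $\sigma<0$, so that $e^{-z/2}W\in L^1$. The phases $z$, $\omega(z)$ and $z-\omega(z)$ have nonvanishing derivatives. Thus $ik\Psi_W$ is the sum of $c=\int e^{-z/2}W\,dz$ and the Fourier transform of an $L^1$ function. This gives \eqref{claim}, since functions with compact spectrum are dense in $L^1$.

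Suppose now that $\sigma\ge0$, so that $\ell_\nu\to\infty$. For any $V$, even or not, \eqref{ellint} gives $\|\tilde\varphi_\nu T_V^j\|_{\cM}\le C\|V\|\ell_\nu$. The left-hand side is also at most $C\|e^{-z/2}V\|_{L^1}$. Splitting $V$ at a large negative value of $z$, we find that it is $o(\ell_\nu)$ whenever $\|V\|<\infty$ and $e^{-q|z|}V(z)\to0$ as $z\to-\infty$. In proving \eqref{claim} we may therefore change $W$ by such a function, separately in $T^0$ and in $T^1$. Let $a=\lim e^{-q|z|}W(z)$. In $T^0$ we replace $e^{-z/2}W$ by $a\omega^{-1-\sigma}e^{-\omega}\omega'$ and obtain
\[
a\int_0^\infty(1-e^{-ik\omega})\,\omega^{-1-\sigma}e^{-\omega}\,d\omega=c\,(\ell(k)-1),
\]
where $c=a\Gamma(1-\sigma)/\sigma$ if $\sigma>0$ and $c=a$ if $\sigma=0$. In $T^1$ we replace $e^{-z/2}W$ by $ae^{-\sigma z}\one_{z<0}$. Truncate the integral at $z=-T$, and take $z-\omega(z)$ as the new variable in its second term. The mismatch between the lower limits contributes $O(e^{(\sigma-1)T})$. Letting $T\to\infty$ we obtain
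\[
a\int_\R e^{ikz}\,e^{-\sigma z}\big[\one_{z<0}-(1-e^z)^{\sigma-1}\one_{z<-\log2}\big]\,dz .
\]
Since $\sigma<1$, this is the Fourier transform of an $L^1$ function. This proves \eqref{claim}.

On the support of $\tilde\varphi$ the functions $\ell_\nu/\ell(2^\nu\cdot)$ are bounded in $C^2$, so $\|\tilde\varphi_\nu/\ell\|_{\cM}\le C/\ell_\nu$. Hence $\mathsf e_\nu=\tilde\varphi_\nu^2(ik\Psi_W-c\ell)/(c\ell)$ tends to zero in $\cM$. On the support of $\varphi_\nu$ we have $ik\Psi_W=c\ell(1+\mathsf e_\nu)$, which proves the first assertion. For large $\nu$ it also gives
\[
\|\varphi_\nu\mathsf m\|_{\cM}=\Big\|\frac{ik\varphi_\nu}{c\,\ell}\sum_{l\ge0}(-\mathsf e_\nu)^l\Big\|_{\cM}\le\frac{C2^\nu}{\ell_\nu}.
\]
The bound $\|\varphi_\nu\mathsf m\|_{\cM}\le C2^\nu/\ell_\nu$ is trivial for the finitely many remaining $\nu$. The second assertion follows from $\Delta_\nu\mathsf m(D)=(\varphi_\nu\mathsf m)(D)\sum_{|\nu'-\nu|\le1}\Delta_{\nu'}$.
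\end{proof}

\begin{remark}
For $q\ge0$ the proof shows that $|\Psi_W(k)|$ is of order $|k|^{q-1/2}$. The formula with exponent $q+\frac12$ in the 2022 arXiv version of \cite[Theorem 2.2]{FLNV} describes $ik\Psi_W$ rather than $\Psi_W$. We do not use it.
\end{remark}

The next two statements are proved in Section \ref{sec:kernel}. The first says that perturbations of arbitrary sign control any finite number of values of the symbol.

\begin{lemma}\label{interp}
Prescribe complex values at finitely many points $(\xi,\zeta)\in\R^2$, compatibly with \eqref{sym}. Then there is $V\in\cV$ such that $\Psi_V$ takes these values. One may also prescribe the derivative $\Psi_V'(k)$ at finitely many points $k>0$.
\end{lemma}

The second provides the positive kernel from which we bifurcate. Given $\bk=(k_1,\dots,k_N)$ and $a,b\in\Z^N$, we write $\Psi_W[a,b]=\Psi_W(a\cdot\bk,b\cdot\bk)$.

\begin{theorem}\label{critical}
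Let $N,M\ge2$. There are rationally independent $k_1,\dots,k_N>0$, with $0,k_1,\dots,k_N$ at mutual distance at least $1$, and $W_0\in\cW\cap(W_*+\cV)$, such that:
\begin{itemize}
\item[(i)] $\Psi_{W_0}[a,b]=0$ whenever $|a|,|b|\le M$ and $a+b\in\{\pm e_1,\dots,\pm e_N\}$;
\item[(ii)] the real zeros of $\Psi_{W_0}(k)$ are exactly $\pm k_1,\dots,\pm k_N$, and they are simple;
\item[(iii)] the numbers $c_m$, for $m\in\N_0^N$ and $|m|\le M$, defined by $c_0=c_{e_j}=1$ and
\begin{equation}\label{rec}
\sum_{a,b\in\N_0^N,\ a+b=m}\Psi_{W_0}[a,b]\,c_ac_b=0\qquad(2\le|m|\le M),
\end{equation}
are all different from zero.
\end{itemize}
\end{theorem}

The coefficient of $c_m$ in \eqref{rec} is $2\Psi_{W_0}(m\cdot\bk)$. It is nonzero by (ii), so the recursion is well defined.

\subsection{Reduction to prescribed amplitude equations}

Fix $N\ge2$, $d\ge1$, $L\ge1$ and real polynomials
\begin{equation}\label{P}
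P_j(A)=\sum_{m\in\N_0^N,\ |m|\le d}p_{jm}\,|A_1|^{2m_1}\cdots|A_N|^{2m_N},\qquad A\in\C^N,\quad 1\le j\le N .
\end{equation}
Take $\bk$ and $W_0$ from Theorem \ref{critical} with $M=2d+2$. Write $\Psi_0=\Psi_{W_0}$, $\cL=\cL_{W_0}$ and $J_*=B_{W_0}(1,1)>0$. For small $\ep>0$ put $\delta=\ep^{2d+1}$ and
\[
\cA=\{A:\R\to\C^N:\ \|A\|_\infty\le L,\ \operatorname{Lip}A\le L\},\qquad
\cB=\{\rho\in\cX\text{ real}:\ \|\rho\|_{\cX}\le\ep^{1/2}\delta\}.
\]
These sets, and $C(\R;\C^N)$, carry the topology of locally uniform convergence. Constants may depend on the data just fixed, but not on $\ep$, $W$, $A$ or $\rho$.

\begin{proposition}\label{reduction}
For every sufficiently small $\ep$ there is $W_1\in\cV$ with $W_0+W_1\in\cW$ such that the following holds. For each $W\in\cW$ with
\begin{equation}\label{ball}
\|W-W_0-W_1\|<\ep^2\delta
\end{equation}
there are continuous maps $\cR:\cA\times\cB\to C(\R;\C^N)$ and $\cT:\cA\times\cB\to\cB$, and positive profiles $H=H[A,\rho]\in\cX$, with these properties.
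\begin{itemize}
\item[(i)] $\|\cR\|_\infty\le C\ep^{1/2}$, $\|\cT\|_{\cX}\le C\ep\delta$, and
\begin{equation}\label{form}
\sup_X\Big|H(X)-1-2\ep\Re\sum_jA_j(\delta X)e^{ik_jX}\Big|\le C\ep^2 .
\end{equation}
\item[(ii)] We have $B_W(H,H)=J_*$ whenever $(A,\rho)$ solves
\begin{equation}\label{system}
A_j'=P_j(A)A_j+\cR_j(A,\rho)\quad(1\le j\le N),\qquad\rho=\cT(A,\rho).
\end{equation}
\item[(iii)] Suppose that $A(t)=re^{i\kappa t}e_1$ with $|\kappa|\le1$, and that $\rho$ has period $2\pi/(k_1+\delta\kappa)$. Then $H$ and $\cT(A,\rho)$ have this period, and $\cR(A,\rho)(t)=\zeta e^{i\kappa t}e_1$ for some $\zeta\in\C$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: a formal solution for $W_0$.} Consider polynomials in $w\in\C^N$ and $\bar w$. Give the monomial $w^\alpha\bar w^\beta$ the weight $\alpha-\beta\in\Z^N$, and let $h_a$ be the part of weight $a$ of a polynomial $h$. Define
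\[
\mathsf B_W(h)=\frac12\sum_{a,b}\Psi_W[a,b]\,h_ah_b .
\]
We construct a polynomial $h=1+\sum_j(w_j+\bar w_j)+\cdots$ of degree at most $M$ such that
\begin{equation}\label{formal}
\mathsf B_{W_0}(h)-J_*\ \text{ contains only monomials of degree at least }M+1 .
\end{equation}
By Theorem \ref{critical}(i), the parts of $\mathsf B_{W_0}(h)$ of weight $\pm e_j$ vanish for every $h$ of degree at most $M$. So we may take $h_{e_j}=w_j$ and $h_{-e_j}=\bar w_j$. For a nonconstant monomial of any other weight $a$, its coefficient in $\mathsf B_{W_0}(h)$ is $\Psi_0(a\cdot\bk)$ times its coefficient in $h$, plus an expression in coefficients of lower degree. Here $\Psi_0(a\cdot\bk)\ne0$, by Theorem \ref{critical}(ii) and rational independence. Induction on the degree therefore determines $h$. By \eqref{sym}, $h_{-a}=\overline{h_a}$, so $h$ is real-valued.

The coefficients of the monomials $w^m$ satisfy \eqref{rec}. Hence, for bounded $w$,
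\begin{equation}\label{lead}
h_m(\ep w)=\ep^{|m|}\big(c_mw^m+O(\ep^2)\big),\qquad m\in\N_0^N,\ |m|\le M .
\end{equation}

\emph{Step 2: choice of $W_1$.} For $m\in\N_0^N$ with $|m|\le d$, Lemma \ref{interp} and Theorem \ref{critical}(iii) give $V_m\in\cV$ with
\[
\Psi_{V_m}[m+e_j,-m]=\frac{i\Psi_0'(k_j)\,p_{jm}}{c_{m+e_j}\,\overline{c_m}}\qquad(1\le j\le N),
\]
and with $\Psi_{V_m}[a,b]=0$ at all pairs $|a|,|b|\le M$ which are not related to these by \eqref{sym}. Set
\[
W_1=\sum_{|m|\le d}\delta\,\ep^{-2|m|}V_m .
\]
Then $\|W_1\|\le C\ep$, so $W_0+W_1\in\cW$ for small $\ep$. By \eqref{lead}, for bounded $w$,
\begin{equation}\label{BW1}
\mathsf B_{W_1}(h)(\ep w)=\ep\delta\,\Pi(w)+O(\ep^3\delta),\qquad
\Pi(w)=\sum_j\big(i\Psi_0'(k_j)P_j(w)w_j+\text{c.c.}\big).
\end{equation}

\emph{Step 3: the residual.} Given $(A,\rho)\in\cA\times\cB$, define the following functions of $X$:
\[
\alpha_j=\Delta_0[A_j(\delta\,\cdot)],\quad w_j=\alpha_je^{ik_jX},\quad U=\ep\sum_j(w_j+\bar w_j),\quad H_0=h(\ep w),\quad H=H_0+\rho .
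\]
We have $\|\alpha_j\|_\infty\le C$ and $\|\alpha_j-A_j(\delta\,\cdot)\|_\infty+\|\alpha_j'\|_\infty\le C\delta$. This gives \eqref{form} and $H>0$.

Polynomials of degree at most $2M$ in $w,\bar w$ have their spectra in a fixed compact set. By the convolution formula in the proof of Lemma \ref{bilinear}, so do $\cL U$, $B_{W_0}(H_0,H_0)$ and $B_{W_1}(H_0,H_0)$. On such functions the norms of $\cX$, $\cY$ and $L^\infty$ are equivalent. In particular $\|H_0-1\|_{\cX}\le C\ep$. The error terms in the rest of this step are measured in $\cY$.

Expand $B_{W_0}(H_0,H_0)$ into pairs of monomials. The pairs of total degree $0$ and $1$ give exactly $J_*+\cL U$. To the others we apply \eqref{freeze}, with error $O(\ep^2\delta)$. By \eqref{formal}, the resulting terms add up to $O(\ep^{M+1})$, and $\ep^{M+1}=\ep^2\delta$. Thus
\[
B_{W_0}(H_0,H_0)=J_*+\cL U+O(\ep^2\delta).
\]
For $W_1$ we apply \eqref{freeze} to all pairs, with error $O(\|W_1\|\ep\delta)$. By \eqref{BW1},
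\[
B_{W_1}(H_0,H_0)=\ep\delta\,\Pi(w)+O(\ep^2\delta).
\]
Finally, Lemma \ref{bilinear}, \eqref{ball} and $\|\rho\|_{\cX}\le\ep$ give
\[
B_W(H,H)=B_{W_0+W_1}(H_0,H_0)+\cL\rho+O(\ep\|\rho\|_{\cX})+O(\ep^2\delta).
\]
Altogether, the real function
\begin{equation}\label{Gdef}
G=\cL(U+\rho)+J_*-B_W(H,H)
\end{equation}
satisfies
\begin{equation}\label{Gest}
\|G+\ep\delta\,\Pi(w)\|_{\cY}\le C\ep^{3/2}\delta,\qquad\|G\|_{\cY}\le C\ep\delta .
\end{equation}

\emph{Step 4: the maps $\cR$ and $\cT$.} Fix $\kappa_0>0$ such that $2\kappa_0<1$ and $2\kappa_0<\operatorname{dist}(k_j,k_1\Z)$ for $j\ge2$. Let $\chi\in C_c^\infty(-\kappa_0,\kappa_0)$ be real, even and equal to $1$ near $0$. By Theorem \ref{critical}(ii), the function
\begin{equation}\label{mdef}
\mathsf m(k)=\frac1{\Psi_0(k)}-\sum_{\xi\in\{\pm k_1,\dots,\pm k_N\}}\frac{\chi(k-\xi)}{\Psi_0'(\xi)(k-\xi)}
\end{equation}
is smooth on $\R$. It satisfies $\mathsf m(-k)=\overline{\mathsf m(k)}$. Put $\cT=\mathsf m(D)G$. This function is real, and $\|\cT\|_{\cX}\le C\ep\delta$ by Lemma \ref{linear}. So $\cT\in\cB$ for small $\ep$. Define $\cR_j$ by
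\begin{equation}\label{Rdef}
\big(P_j(A)A_j+\cR_j\big)(\delta X)=\frac{i\,e^{-ik_jX}}{\ep\delta\,\Psi_0'(k_j)}\,\big(\chi(D-k_j)G\big)(X).
\end{equation}
For a bounded Lipschitz function $\alpha$ we have
\begin{equation}\label{filter}
\big\|\chi(D-k_j)(\alpha e^{i\xi X})-\chi(\xi-k_j)\,\alpha e^{i\xi X}\big\|_\infty\le C\|\alpha'\|_\infty .
\end{equation}
By \eqref{Gest} and \eqref{filter}, the right-hand side of \eqref{Rdef} equals $P_j(\alpha)\alpha_j+O(\ep^{1/2})$, where $\alpha=(\alpha_1,\dots,\alpha_N)$. Hence $\|\cR\|_\infty\le C\ep^{1/2}$, which completes (i).

To check continuity, let $(A,\rho)$ run through a convergent sequence in $\cA\times\cB$. By dominated convergence, the functions $G$ converge pointwise and boundedly, hence as tempered distributions. So do $\mathsf m(D)G$ and $\chi(D-k_j)G$. These two sequences are bounded in $\cX$, so they converge locally uniformly.

\emph{Step 5: proof of (ii) and (iii).} Assume \eqref{system}. By \eqref{Rdef}, the derivative of $A_j(\delta\,\cdot)$ has its spectrum in $[-\kappa_0,\kappa_0]$. The same then holds for $A_j(\delta\,\cdot)$, so $\alpha_j=A_j(\delta\,\cdot)$. Therefore
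\[
(D-k_j)(\ep w_j)=\frac{1}{\Psi_0'(k_j)}\,\chi(D-k_j)G .
\]
The complex conjugate of this identity is the same identity for $\bar w_j$ and $-k_j$. Apply the smooth multipliers $\Psi_0(k)/(k\mp k_j)$ to these identities, sum over $j$, and add $\cL\rho=(\Psi_0\mathsf m)(D)G$. By \eqref{mdef} the result is $\cL(U+\rho)=G$. By \eqref{Gdef} this means $B_W(H,H)=J_*$.

In the situation of (iii) put $k'=k_1+\delta\kappa$. Then $w=re^{ik'X}e_1$, so $H$, $G$ and $\cT$ have period $2\pi/k'$. For small $\ep$, the support of $\chi(\cdot-k_j)$ misses $k'\Z$ if $j\ge2$, and meets it only at $k'$ if $j=1$. The form of $\cR$ now follows from \eqref{Rdef}.
\end{proof}

\subsection{Bifurcation of periodic and modulated constant flux solutions}

The term $\cR$ in \eqref{system} is small, but it depends on the whole past and future of $A$. We therefore solve \eqref{system} on the entire line at once, near an orbit of a hyperbolic set.

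Let $F$ be a smooth vector field on $\R^N$. A \emph{hyperbolic set} is a compact invariant set $\Lambda$, containing no zero of $F$, with a continuous invariant splitting $\R^N=E^s\oplus\R F\oplus E^u$ such that the linearized flow contracts $E^s$ forwards and $E^u$ backwards at a uniform exponential rate. Put $Q=[\frac12,\frac52]^N$.

\begin{lemma}\label{shadow}
Let $\Lambda$ be a hyperbolic set in the interior of $Q$, and let $L\ge2\max_Q|F|+5$. For every sufficiently small $\eta_1>0$ there is $\eta_2>0$, depending only on $F$, $\Lambda$ and $\eta_1$, with the following property. Assume that, in Proposition \ref{reduction},
\begin{equation}\label{close}
|r_jP_j(r)-F_j(r)|\le\eta_2\ \text{ for }r\in Q\text{ and all }j,\qquad\|\cR\|_\infty\le\eta_2\ \text{ on }\cA\times\cB .
\end{equation}
Then for every orbit $r^*:\R\to\Lambda$ of $F$, the system \eqref{system} has a solution with $A_j=r_je^{i\phi_j}$ such that $r(t)\in Q$, $|\phi'|\le1$ and
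\[
|r(t)-r^*(\tau(t))|\le\eta_1\qquad(t\in\R),
\]
where $\tau$ is Lipschitz, $\tau(0)=0$ and $|\tau'-1|\le2\eta_1$.
\end{lemma}

\begin{proof}
Let $S(\tau,s)$ be the propagator of $v'=F'(r^*)v$. Let $\pi^s,\pi^c,\pi^u$ be the projections of the splitting along $r^*$. For $g\in L^\infty(\R;\R^N)$ define $\mathcal Gg=(v,\beta)$ by
\[
v(\tau)=\int_{-\infty}^\tau S(\tau,s)\pi^sg(s)\,ds-\int_\tau^\infty S(\tau,s)\pi^ug(s)\,ds,\qquad\beta F(r^*)=-\pi^cg .
\]
Then
\begin{equation}\label{green}
v'-F'(r^*)v-\beta F(r^*)=g,\qquad\|v\|_\infty+\|v'\|_\infty+\|\beta\|_\infty\le C_\Lambda\|g\|_\infty .
\end{equation}
If $g$ converges weak-$*$ along a sequence, then $\beta$ converges weak-$*$, and $v$ converges pointwise and hence locally uniformly.

Take $\eta_1\le\frac12$ so small that the $\eta_1$-neighbourhood of $\Lambda$ lies in $Q$. Let $\mathcal C$ be the set of $(v,\beta,\phi,\rho)$, with $v,\phi:\R\to\R^N$ and $\beta\in L^\infty(\R)$, such that
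\[
\|v\|_\infty,\ \operatorname{Lip}v,\ \|\beta\|_\infty\le\eta_1,\qquad\phi(0)=0,\quad\operatorname{Lip}\phi\le1,\qquad\rho\in\cB .
\]
Use the weak-$*$ topology for $\beta$ and locally uniform convergence for the other entries. Then $\mathcal C$ is convex, compact and metrizable.

Given a point of $\mathcal C$, let $t(\tau)=\int_0^\tau(1+\beta)$, with inverse $\tau(t)$. Put $r=(r^*+v)\circ\tau$ and $A_j=r_je^{i\phi_j}$. Then $r(t)\in Q$, $|\tau'-1|\le2\eta_1$, and $A\in\cA$ by the choice of $L$. Define
\begin{align*}
\tilde{\cR}_j&=r_jP_j(r)-F_j(r)+r_j\Re\big(\cR_j(A,\rho)/A_j\big),\\
g&=(1+\beta)\big[F(r^*+v)+\tilde{\cR}\circ t\big]-F(r^*)-F'(r^*)v-\beta F(r^*),
\end{align*}
and consider the map
\[
(v,\beta,\phi,\rho)\longmapsto\Big(\mathcal Gg,\ \Big(\int_0^{\,\cdot}\Im\frac{\cR_j(A,\rho)}{A_j}\Big)_{j},\ \cT(A,\rho)\Big).
\]
By \eqref{close} and Taylor's formula, $\|g\|_\infty\le3\eta_2+C_F\eta_1^2$ and $|\cR_j/A_j|\le2\eta_2$. So the map preserves $\mathcal C$ if first $\eta_1$ and then $\eta_2$ are small enough.

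The map is also continuous. Along a convergent sequence in $\mathcal C$, the functions $t$, $\tau$, $A$, $\cR$ and $\tilde{\cR}\circ t$ converge locally uniformly. For given values of these functions and of $v$, the expression $g$ is affine in $\beta$. It therefore converges weak-$*$.

The Schauder--Tychonoff theorem gives a fixed point. There \eqref{green} becomes
\[
(r^*+v)'=(1+\beta)\big[F(r^*+v)+\tilde{\cR}\circ t\big],
\]
that is, $r'=F(r)+\tilde{\cR}$. Together with $\phi_j'=\Im(\cR_j/A_j)$ and $\rho=\cT(A,\rho)$, this is \eqref{system} in polar coordinates.
\end{proof}

One hyperbolic set can imitate all Lipschitz curves.

\begin{lemma}\label{horseshoe}
Let $N=n+3$. There are a smooth vector field $F$ on $\R^N$ and a hyperbolic set $\Lambda$ in the interior of $Q$ such that, for every $1$-Lipschitz $y:\R\to[1,2]^n$, some orbit $r^*$ in $\Lambda$ satisfies $\|r_j^*-y_j\|_\infty\le\eta/2$ for $1\le j\le n$.
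\end{lemma}

\begin{proof}
Put $\tau_0=\eta/10$, and choose a $\tau_0$-dense subset $\Sigma$ of $[1,2]^n$ with $2^m$ points. Smale's horseshoe is a diffeomorphism of the disc isotopic to the identity. Suspend its $m$-th iterate in a solid torus contained in $(1,2)^3$. This classical construction \cite{KH,Sm} gives a smooth field $F_0$ on $\R^3$ with a hyperbolic set $\Lambda_0\subset(1,2)^3$, on which the flow is topologically conjugate to the suspension of the shift on $\Sigma^\Z$ with constant return time $\tau_0$.

Define $\psi_0:\Lambda_0\to[1,2]^n$ as follows. On the orbit with itinerary $(g_l)_{l\in\Z}$, at time $(l+s)\tau_0$ with $0\le s\le1$, it equals $(1-s)g_l+sg_{l+1}$. This function is continuous. Choose a smooth $\psi:\R^3\to\R^n$ with $|\psi-\psi_0|\le\tau_0$ on $\Lambda_0$.

The field $(v,x)\mapsto(-v,F_0(x))$ on $\R^n\times\R^3$ has the hyperbolic set $\{0\}\times\Lambda_0$. Let $F$ and $\Lambda$ be their images under the diffeomorphism $(v,x)\mapsto(v+\psi(x),x)$. Given $y$, choose $g_l\in\Sigma$ within $\tau_0$ of $y(l\tau_0)$. The first $n$ coordinates of the corresponding orbit stay within $3\tau_0$ of $y$.
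\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $F$ and $\Lambda$ from Lemma \ref{horseshoe}, put $L=2\max_Q|F|+5+2n$, and take $\eta_1\le\eta/2$ and $\eta_2$ from Lemma \ref{shadow}. The points $e_1,2e_1,\dots,2ne_1$ lie outside $Q$. By the Weierstrass theorem in the variables $r_1^2,\dots,r_N^2$, there are polynomials \eqref{P} which satisfy the first condition in \eqref{close} and also
\begin{equation}\label{signs}
(-1)^{l+1}P_1(le_1)\ge1\qquad(1\le l\le2n).
\end{equation}
Apply Proposition \ref{reduction} with $\ep$ small, so that the second condition in \eqref{close} holds. Let $K_1$ correspond to $W_0+W_1$, and let $\mathcal U$ be the open set \eqref{ball}. The difference $K_1-K_*$ has the stated form because $W_0+W_1-W_*\in\cV$. Each solution of \eqref{system} gives a positive $C^1$ profile with flux $J_*$, and multiplication by $(J_0/J_*)^{1/2}$ gives the flux $J_0$. All the smallness conditions on $\ep$ below are independent of $K$ and $y$.

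Part (c) follows from Lemmas \ref{shadow} and \ref{horseshoe} and from \eqref{form}, with $c=J_*^{-1/2}$, once $C\ep\le\eta$ and $\delta(L+1)\le\eta$.

For (b), let $a>1$. Apply (c) to the curve with $y_2=\dots=y_n=1$ and
\[
y_1(\tau)=1+\big(1-\operatorname{dist}(\tau,\{1^a,2^a,3^a,\dots\})\big)_+ .
\]
Let $H_a$ be the resulting profile with flux $J_*$, and put $\mathcal E_a=\ep^{-1}|\chi(D-k_1)H_a|$. By \eqref{form} and \eqref{filter}, $\mathcal E_a(X)=r_1(\delta X)+O(\ep)$. So for small $\ep$
\[
|\mathcal E_a(X)-y_1(\tau(\delta X))|\le2\eta\le\tfrac15 .
\]
Since $\tau$ is bi-Lipschitz, the measure of $\{X\le T:\mathcal E_a(X)>\frac32\}$ lies between two positive multiples of $T^{1/a}$ for large $T$. This growth exponent does not change when $H_a$ is translated, so different values of $a$ give inequivalent solutions. Moreover, $\mathcal E_a\le\frac65$ on $(-\infty,0]$, while $\sup\mathcal E_a\ge\frac95$. Thus $\mathcal E_a$ is not almost periodic, and neither is $H_a$.

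For (a), fix $1\le l\le n$. Consider the compact convex set of triples $(r,\kappa,\tilde\rho)$ such that $r\in[2l-1,2l]$, $|\kappa|\le1$, and $\tilde\rho$ is real and $2\pi/k_1$-periodic with $\|\tilde\rho\|_{\cX}\le\ep^{3/4}\delta$. Put
\[
\vartheta=1+\delta\kappa/k_1,\qquad\rho=\tilde\rho(\vartheta\,\cdot),\qquad A(t)=re^{i\kappa t}e_1 .
\]
Dilations by factors in $[\frac12,2]$ are uniformly bounded on $\cX$, so $(A,\rho)\in\cA\times\cB$ for small $\ep$. Let $\zeta=\cR_1(A,\rho)(0)=O(\ep^{1/2})$ be the number in Proposition \ref{reduction}(iii), and let $\operatorname{pr}$ be the nearest-point projection of $\R$ onto $[2l-1,2l]$. For small $\ep$, the continuous map
\[
(r,\kappa,\tilde\rho)\longmapsto\Big(\operatorname{pr}\big(r+rP_1(re_1)+\Re\zeta\big),\ \frac{\Im\zeta}r,\ \cT(A,\rho)(\cdot/\vartheta)\Big)
\]
preserves our set, so it has a fixed point. By \eqref{signs}, the quantity $rP_1(re_1)+\Re\zeta$ is positive if $r=2l-1$ and negative if $r=2l$. At the fixed point $r$ is therefore interior, and this quantity vanishes. Hence $i\kappa r=rP_1(re_1)+\zeta$, and $(A,\rho)$ solves \eqref{system}. The profile is periodic, and \eqref{form} gives $\max H-\min H=4\ep r+O(\ep^2)$. For small $\ep$ these $n$ profiles are thus nonconstant and pairwise inequivalent.
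\end{proof}

\section{Construction of the critical kernel: proof of Theorem \ref{critical}}\label{sec:kernel}

For $z\in I$ put
\[
s=\frac1{1+e^z},\qquad u=\log s,\qquad v=\log(1-s),\qquad\text{so that }z=v-u .
\]
Let $V$ be even and supported in $I\cup(-I)$, and let $k=\xi+\zeta$. Adding the contributions of $z$ and $-z$ in \eqref{Psi} gives
\begin{equation}\label{gint}
ik\Psi_V(\xi,\zeta)=\int_I2\cosh\frac z2\ V(z)\,g_{\xi,\zeta}(z)\,dz,
\end{equation}
where
\begin{align}
g_{\xi,\zeta}&=(e^{i\xi z}+e^{i\zeta z})\big(s+(1-s)e^{-ikz}-e^{iku}\big)\label{gfact}\\
&=s(e^{i\xi z}+e^{i\zeta z})+(1-s)(e^{-i\xi z}+e^{-i\zeta z})-e^{i(\xi u+\zeta v)}-e^{i(\zeta u+\xi v)} .\label{gexp}
\end{align}
Dividing by $ik$ and letting $k\to0$, we see that $\Psi_V(\xi,-\xi)$ equals the right-hand side of \eqref{gint} with $g_{\xi,\zeta}$ replaced by
\[
g^0_\xi=-2\cos(\xi z)\,\big(su+(1-s)v\big).
\]

\begin{proof}[Proof of Lemma \ref{interp}]
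We first show that the functions
\begin{equation}\label{family}
\partial_kg_{k,0}\ \ (k\ne0),\qquad g_{\xi,\zeta}\ \ (\xi\le\zeta,\ \xi+\zeta\ne0),\qquad g_\xi^0\ \ (\xi\ge0)
\end{equation}
are linearly independent over $\C$ on $I$. Any linear combination of them is a finite sum
\[
\sum_{(\alpha,\beta)\in\R^2}\big(p^0_{\alpha\beta}(s)+p^1_{\alpha\beta}(s)\,u+p^2_{\alpha\beta}(s)\,v\big)\,e^{i(\alpha u+\beta v)}
\]
with polynomial coefficients $p^j_{\alpha\beta}$. Suppose that it vanishes on $I$. By analytic continuation around $s=0$ and $s=1$, it still vanishes when $(u,v)$ is replaced by $(u+2\pi il,v+2\pi il')$ with $l,l'\in\Z$. The exponentials $e^{-2\pi(\alpha l+\beta l')}$, together with their products with $l$ and with $l'$, are linearly independent functions on $\Z^2$. So all the $p^j_{\alpha\beta}$ vanish.

By \eqref{gexp}, for $k\neq0$ the term $ue^{iku}$ occurs only in $\partial_kg_{k,0}$. The first group in \eqref{family} is therefore absent from the combination. Among the remaining functions, the term $e^{i(\xi u+\zeta v)}$ with $\xi+\zeta\ne0$ occurs only in $g_{\xi,\zeta}$, so the second group is absent too. The third group is independent because the cosines are.

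It follows that the functionals $V\mapsto\Psi_V(\xi,\zeta)$, $\xi\le\zeta$, and $V\mapsto\Psi_V'(k)$, $k\ne0$, are linearly independent on $\cV+i\cV$. Extend the prescribed data by \eqref{sym} and by $\Psi'(-k)=-\overline{\Psi'(k)}$. Some complex $V$ takes the extended values. Since $\Psi_{\bar V}(\xi,\zeta)=\overline{\Psi_V(-\xi,-\zeta)}$, so does $\bar V$, and hence so does $\Re V$.
\end{proof}

Lemma \ref{interp} does not suffice for property (i), because the kernel must stay positive. The next lemma shows that at high frequencies the required values can be reached with $V\ge0$. Fix rationally independent $\kappa_1,\dots,\kappa_N>0$ and write $\boldsymbol\kappa=(\kappa_1,\dots,\kappa_N)$. Let $\mathcal P_j$ be the set of unordered pairs $\{a,b\}$ in $\Z^N$ with $|a|,|b|\le M$ and $a+b=e_j$, and let $\mathcal P=\bigcup_j\mathcal P_j$.

\begin{lemma}\label{cone}
Let $\bk=\lambda\boldsymbol\kappa$. For all sufficiently large $\lambda$,
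\[
\big\{(\Psi_V[a,b])_{\{a,b\}\in\mathcal P}:\ V\in\cV,\ V\ge0\big\}=\C^{\mathcal P}.
\]
\end{lemma}

\begin{proof}
The set on the left is a convex cone. If it is not the whole space, it lies in a closed real half-space bounded by a hyperplane through $0$. By \eqref{gint}, there is then a unit vector $c^\lambda\in\C^{\mathcal P}$ with
\[
\Re\sum_{\{a,b\}\in\mathcal P}c^\lambda_{ab}\,g_{a\cdot\bk,\,b\cdot\bk}(z)\ge0\qquad\text{for all }z\in I .
\]
Let $\T=\R/2\pi\Z$. For $c\in\C^{\mathcal P}$ and $(z,\Theta,\Omega)\in I\times\T^N\times\T^N$ define
\begin{align*}
p_j(\Theta)&=\sum_{\{a,b\}\in\mathcal P_j}c_{ab}\,(e^{ia\cdot\Theta}+e^{ib\cdot\Theta}),\\
\Xi_c(z,\Theta,\Omega)&=\Re\sum_{j=1}^Np_j(\Theta)\big(s+(1-s)e^{-i\Theta_j}-e^{i\Omega_j}\big).
\end{align*}
By \eqref{gfact}, the inequality above says that $\Xi_{c^\lambda}\ge0$ on the curve $z\mapsto(z,\lambda\boldsymbol\kappa z,\lambda\boldsymbol\kappa u(z))$.

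These curves equidistribute in $I\times\T^{2N}$ as $\lambda\to\infty$. Indeed, for $(l,l')\in\Z^{2N}\setminus\{0\}$ the phase $(l\cdot\boldsymbol\kappa)z+(l'\cdot\boldsymbol\kappa)u(z)$ has the derivative $l\cdot\boldsymbol\kappa-(l'\cdot\boldsymbol\kappa)(1-s)$, which vanishes at most once. The corresponding oscillatory integrals over subintervals of $I$ thus tend to zero by the Riemann--Lebesgue lemma. In particular, every nonempty open set meets the curve for all large $\lambda$.

Suppose that the lemma fails along a sequence $\lambda\to\infty$, and pass to a subsequence with $c^\lambda\to c\neq0$. Then $\Xi_c\ge0$ on all of $I\times\T^{2N}$. Choosing each $\Omega_j$ so that $p_j(\Theta)e^{i\Omega_j}=|p_j(\Theta)|$, we get
\[
0\le\sum_j|p_j(\Theta)|\,\big(|s+(1-s)e^{-i\Theta_j}|-1\big).
\]
Since $0<s<1$, each bracket is nonpositive, and it is negative unless $\Theta_j=0$. Hence every $p_j$ vanishes identically. The pairs in $\mathcal P_j$ are disjoint, so $c=0$. This is a contradiction.
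\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
Fix $\lambda$ so large that Lemma \ref{cone} applies and $0,k_1,\dots,k_N$ are at mutual distance at least $1$. Choose $V\ge0$ in $\cV$ with $\Psi_V[a,b]=-\Psi_{W_*}[a,b]$ on $\mathcal P$. Then $W=W_*+V$ belongs to $\cW$, and it satisfies (i) by \eqref{sym}. In particular $\Psi_W(\pm k_j)=0$.

Let $\cV_0$ be the space of those $V\in\cV$ whose symbol vanishes at the pairs in (i). We obtain (ii) and (iii) by finitely many small perturbations in $\cV_0$, calling the kernel $W$ at each stage. Such perturbations preserve (i) and positivity.

First, Lemma \ref{interp} gives $V\in\cV_0$ with $\Psi_V'(k_j)=1$ for all $j$. Adding a suitable small multiple of it makes the zeros $\pm k_j$ simple.

By Lemma \ref{linear} and analyticity, $\Psi_W$ has only finitely many other positive zeros $\xi_1,\dots,\xi_l$. Choose $V_1,V_2\in\cV_0$ with $\Psi_{V_1}=1$ and $\Psi_{V_2}=i$ at each of them. Let $O\subset(0,\infty)$ be a small open neighbourhood of these zeros, at positive distance from the $k_j$, on which $\Psi_{V_1}(k)$ and $\Psi_{V_2}(k)$ are linearly independent over $\R$. For $k\in O$ the equation
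\[
\Psi_W(k)+t_1\Psi_{V_1}(k)+t_2\Psi_{V_2}(k)=0
\]
has a unique solution $t(k)\in\R^2$, which depends smoothly on $k$. The set $t(O)$ has planar measure zero, so there are arbitrarily small $t\notin t(O)$.

On $[0,\infty)\setminus O$ the quotients $\Psi_{V_1}/\Psi_W$ and $\Psi_{V_2}/\Psi_W$ are bounded. Indeed, they extend continuously to the simple zeros $k_j$. At infinity we use Lemma \ref{linear} and the fact that $k\Psi_V(k)$ is bounded for $V\in\cV$, by \eqref{gint}. So on this set the perturbation $t_1V_1+t_2V_2$ multiplies $\Psi_W$ by $1+O(|t|)$. For small $t\notin t(O)$ the new kernel therefore satisfies (ii). The same quotient argument shows that (ii) persists when a small multiple of any fixed $V\in\cV_0$ is added.

Finally, go through the indices $m\in\N_0^N$ with $2\le|m|\le M$ in order of increasing $|m|$. Suppose that $c_m=0$ and that all the earlier coefficients are nonzero. Pick $j$ with $m_j\ge1$. Take $V\in\cV_0$ with $\Psi_V[m-e_j,e_j]=1$, and with $\Psi_V[a,b]=0$ at all pairs $|a|,|b|\le M$ not related to this one by \eqref{sym}. By \eqref{rec}, adding $tV$ leaves the earlier coefficients unchanged and changes $c_m$ by a nonzero multiple of $tc_{m-e_j}$. A small $t\ne0$ thus gives $c_m\neq0$. After finitely many steps (iii) holds.
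\end{proof}

\section{A maximum principle for the flux: proof of Theorem \ref{unique}}\label{sec:unique}

In this section $q\in(0,\frac12)$ is the number in Theorem \ref{unique}. For a measure $g$ on $(0,\infty)$, $|a|\le q$ and $\lambda>0$, put
\[
\mathsf T_ag(\lambda)=\int(1-e^{-\lambda x})\,x^a\,g(dx).
\]
This integral converges absolutely, uniformly in $a$, if
\begin{equation}\label{dyadic}
|g|([R,2R])\le CR^{-1/2}\qquad\text{for all }R>0 .
\end{equation}

\begin{lemma}\label{maxprin}
Let $g\ne0$ be a real Radon measure satisfying \eqref{dyadic}. Then there is $\lambda>0$ such that the numbers $\mathsf T_ag(\lambda)$, $|a|\le q$, are either all positive or all negative.
\end{lemma}

\begin{proof}
Define
\[
Z_g(t)=\int_0^ts^{-2q}\int x^{1-q}e^{-sx}\,g(dx)\,ds .
\]
By \eqref{dyadic} the inner integral is $O(s^{q-1/2})$, so $|Z_g(t)|\le Ct^{1/2-q}$. The Laplace transform is injective, so $Z_g\not\equiv0$. Replacing $g$ by $-g$ if necessary, we may assume that $Z_g$ takes a positive value.

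Fix $0<\ep<\frac12-q$ and let $g_*=(x^{-3/2+\ep}+x^{-3/2-\ep})\,dx$. Then
\[
Z_{g_*}(t)=c_1t^{1/2-q-\ep}+c_2t^{1/2-q+\ep},\qquad c_1,c_2>0 .
\]
The quotient $Z_g/Z_{g_*}$ tends to zero at $0$ and at $\infty$, so it attains a positive maximum $m$ at some point $\lambda$. Put $h=mg_*-g$ and $Z=Z_h$. Then $Z$ is smooth on $(0,\infty)$, $Z\ge0$ and $Z(\lambda)=0$. We claim that
\begin{equation}\label{touch}
\mathsf T_ah(\lambda)\le0\qquad\text{for all }|a|\le q .
\end{equation}
This proves the lemma, since it gives $\mathsf T_ag(\lambda)\ge m\,\mathsf T_ag_*(\lambda)>0$.

Let $b=a+q\in[0,2q]$. From $\Gamma(1-b)x^{b-1}=\int_0^\infty t^{-b}e^{-tx}\,dt$ we get
\[
\Gamma(1-b)\,(1-e^{-\lambda x})\,x^a=\int_0^\infty\big[t^{-b}-(t-\lambda)^{-b}\one_{t>\lambda}\big]\,x^{1-q}e^{-tx}\,dt .
\]
Integration against $h$ gives
\begin{equation}\label{rep}
\Gamma(1-b)\,\mathsf T_ah(\lambda)=\int_0^\infty\psi(t)Z'(t)\,dt,\qquad
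\psi(t)=t^{2q}\big[t^{-b}-(t-\lambda)^{-b}\one_{t>\lambda}\big].
\end{equation}
Fubini's theorem applies because, with $|h|$ in place of $h$, the integrand in $t$ is $O(t^{-1/2-a-\ep})$ at $0$, $O(|t-\lambda|^{-b})$ at $\lambda$, and $O(t^{-3/2-a+\ep})$ at $\infty$.

On $(0,\lambda)$ the function $\psi(t)=t^{2q-b}$ is nondecreasing. On $(\lambda,\infty)$ the binomial series gives
\[
\psi(t)=-\sum_{l\ge1}\frac{b(b+1)\cdots(b+l-1)}{l!}\,\lambda^l\,t^{2q-b-l}.
\]
All the exponents are negative because $2q<1$, so $\psi$ is nondecreasing there as well.

Now integrate \eqref{rep} by parts on each of the two intervals. The product $\psi Z$ is $O(t^{1/2-a-\ep})$ at $0$ and $O(t^{-1/2-a+\ep})$ at $\infty$. It is $O(|t-\lambda|^{1-b})$ at $\lambda$, since $Z(\lambda)=0$. So the boundary terms vanish, and
\[
\Gamma(1-b)\,\mathsf T_ah(\lambda)=-\int_0^\lambda\psi'Z\,dt-\int_\lambda^\infty\psi'Z\,dt\le0 .
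\]
This is \eqref{touch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Replacing $f$ by $x^{\gamma/2}f$ and $K$ by $(xy)^{-\gamma/2}K$ does not change the flux, so we may assume $\gamma=0$.

Let $f$ have flux bounded by $\bar J$. If $y,y'\in[R,2R]$, the interval $[y,y+y')$ lies in $[R,4R]$ and has length at least $R$. Integrating \eqref{flux} over $[R,4R]$ therefore gives
\[
3R\bar J\ge R^2f([R,2R])^2\min_{[1,2]^2}K .
\]
So $f$ satisfies \eqref{dyadic}, with a constant depending only on $\bar J$ and $K$. Bounds of this type appear in \cite{FLNV1}.

Let $\phi(x)=1-e^{-\lambda x}$. The weight $w_\lambda=-(\phi(x)/x)'$ is positive and has integral $\lambda$. Note also that $\phi(y)+\phi(y')-\phi(y+y')=\phi(y)\phi(y')$. By Tonelli's theorem and symmetrization in $y,y'$,
\begin{align}
\int_0^\infty J(x;f)\,w_\lambda(x)\,dx
&=\iint K(y,y')\Big[\phi(y)-\frac{y}{y+y'}\,\phi(y+y')\Big]f(dy)f(dy')\notag\\
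&=\frac12\int\mathsf T_af(\lambda)\,\mathsf T_{-a}f(\lambda)\,\mu(da)=:\mathsf Qf(\lambda).\label{Q}
\end{align}

We show that $\mathsf Q$ is injective on the nonnegative measures satisfying \eqref{dyadic}. If $\mathsf Qf_1=\mathsf Qf_2$, then, since $\mu$ is even,
\[
\int\mathsf T_a(f_1-f_2)(\lambda)\ \mathsf T_{-a}(f_1+f_2)(\lambda)\,\mu(da)=0\qquad\text{for all }\lambda>0 .
\]
If $f_1\ne f_2$, the second factor is positive, and Lemma \ref{maxprin} gives a value of $\lambda$ at which the first factor has a strict sign independent of $a$. This is impossible. Together with \eqref{Q}, this proves (a).

For (b), note that $J(x;f_R)=J(Rx;f)$. The measures $f_R$ thus satisfy \eqref{dyadic} uniformly and form a vaguely precompact family. By \eqref{Q} and dominated convergence, $\mathsf Qf_R(\lambda)\to J_0\lambda$. Let $f_\infty$ be the vague limit along a sequence $R\to\infty$. It satisfies \eqref{dyadic}. The uniform bound \eqref{dyadic} also controls the contributions of small and large $x$, so $\mathsf T_af_R(\lambda)\to\mathsf T_af_\infty(\lambda)$ along this sequence, boundedly in $a$. Hence $\mathsf Qf_\infty(\lambda)=J_0\lambda$. The power law \eqref{power} satisfies the same identity, so it equals $f_\infty$ by injectivity. All limit points coincide, which proves (b).
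\end{proof}

\end{document}
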